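\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,shuffle,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Al}{\mathbb A}
\newcommand{\xl}{\mathbf x}
\newcommand{\tl}{\mathbf t}
\newcommand{\fp}[1]{\mathfrak P_{#1}}
\newcommand{\gp}[1]{\widetilde{\mathfrak P}_{#1}}
\newcommand{\groth}[1]{\mathfrak G_{#1}}
\newcommand{\fund}[1]{\mathfrak F_{#1}}
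\newcommand{\Forest}{\mathsf{Forest}}
\newcommand{\ZigZag}{\mathsf{ZigZag}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sX}{\mathsf X}
\newcommand{\cR}{\mathcal R}
\newcommand{\half}{\tfrac12}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\ForToNC}{ForToNC}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\LTer}{LTer}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\KSyl}{KSyl}
\DeclareMathOperator{\Hecke}{Hecke}
\DeclareMathOperator{\LBS}{LBS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\title{Double grove polynomials and the equivariant shuffle rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed, cancellation-free formulas for all structure constants of the double forest polynomials of Bergeron, Gagnon, Nadeau, Spink and Tewari, and for the expansion of every double Schubert polynomial in that basis. In particular we obtain the equivariant shuffle rule for double fundamental quasisymmetric polynomials that they asked for. The formulas are proved in equivariant $K$-theory, for a new basis of ``double grove polynomials'', where positivity itself is new.
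\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Bergeron--Gagnon--Nadeau--Spink--Tewari \cite{BGNST}, call a polynomial $f(x_1,\dots,x_n;\tl)$ \emph{equivariantly quasisymmetric} if, for each $i<n$, the substitutions $(x_i,x_{i+1})\mapsto(z,t_i)$ and $(x_i,x_{i+1})\mapsto(t_i,z)$ have the same effect on it. The analogues of double Schubert polynomials for this notion are the \emph{double forest polynomials} $\fp F(\xl;\tl)$, where $F$ is an indexed forest, and the analogues of double Schur polynomials are the \emph{double fundamental polynomials}. The three main theorems of \cite{BGNST} construct the $\fp F$, evaluate them at noncrossing permutations, and show that the coefficients in
\begin{equation}\label{eq:two}
\mathfrak S_w=\sum_H a^H_w\,\fp H\qquad\text{and}\qquad \fp F\,\fp G=\sum_H c^H_{F,G}\,\fp H
\end{equation}
are Graham-positive \cite{Gra01}, that is, lie in $\ZZ_{\ge0}[t_2-t_1,t_3-t_2,\dots]$. The last theorem comes from a recursive straightening algorithm. In \cite[Question 1.2]{BGNST} the authors ask for a combinatorial interpretation of the $a^H_w$, and for an equivariant shuffle rule that multiplies double fundamental polynomials.

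In this paper we give one subword formula for all the coefficients in \eqref{eq:two}, which answers every part of that question. We also lift all three theorems to equivariant $K$-theory.

\subsection{Double grove polynomials}
We work over the ring
\[
\kk=\ZZ[\beta][\tl]\big[(1+\beta t_i)^{-1}: i\ge1\big],
\]
and use the notation
\[
y\oplus z=y+z+\beta yz,\qquad y\ominus z=\frac{y-z}{1+\beta z},\qquad \alpha_{ij}=t_j\ominus t_i\quad(i<j).
\]
Cohomology corresponds to $\beta=0$ and $K$-theory to $\beta=-1$. The double Schubert polynomials deform to the double Grothendieck polynomials $\groth w\in\kk[\xl]$, and reduced words are then replaced by the set $\Hecke(w)$ of Hecke words.

For a forest $F$ the corresponding set will be $\KSyl(F)$. It consists of the words that use each node of $F$ at least once, with all copies of a node preceding all copies of its children. The \emph{double grove polynomial} $\gp F\in\kk[\xl]$ is the generating function of these words in a $\beta$-deformation of the vine model of \cite{BGNST}; see Definition~\ref{def:grove}.

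\begin{maintheorem}[Proposition~\ref{prop:special}, Section~\ref{sec:basis}]\label{main:A}
The double grove polynomials form a $\kk$-basis of $\kk[\xl]$, dual to explicit composites of $K$-theoretic trimming operations. They specialize to the double forest polynomials at $\beta=0$, and to the grove polynomials of Nadeau--Spink--Tewari \cite{NST} at $\tl=0$. Those indexed by the zigzag forests in $\ZigZag_n$ form a basis of the equivariantly quasisymmetric polynomials in $\kk[x_1,\dots,x_n]$.
\end{maintheorem}

\subsection{Evaluations at noncrossing permutations}
Let $\ev_\sigma$ be the substitution $x_i\mapsto t_{\sigma(i)}$, and let $\ForToNC\colon\Forest_n\to\NC_n$ be the bijection of \cite{BGNST} from forests supported on $[n]$ to noncrossing permutations. For $\sigma\in\NC_n$, let $\Inv_{\NC}(\sigma)$ be the set of pairs $i<j$ with $\sigma(i)>\sigma(j)$ and $\sigma\,(i\,j)\in\NC_n$.

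\begin{maintheorem}[Section~\ref{sec:eval}]\label{main:B}
For $\sigma\in\NC_n$ and $F\in\Forest_n$, the evaluation $\ev_\sigma\gp F$ is given by the positive subword formula of Theorem~\ref{thm:eval}. It is nonzero if and only if $\sigma\ge\ForToNC(F)$ in the Bruhat order, and for $\sigma=\ForToNC(F)$ we have
\[
\ev_\sigma\gp F=\prod_{(i,j)\in\Inv_{\NC}(\sigma)}\big(t_{\sigma(i)}\ominus t_{\sigma(j)}\big).
\]
\end{maintheorem}

\subsection{Explicit positive rules}
Call an element of $\kk$ \emph{positive} if it lies in $\ZZ_{\ge0}[\beta,\alpha_{12},\alpha_{23},\dots]$. Every $\alpha_{ij}$ is positive because $\alpha_{ik}=\alpha_{ij}\oplus\alpha_{jk}$. At $\beta=0$ this is Graham-positivity. For homogeneous elements (with $\deg\beta=-1$) it becomes at $\beta=-1$ the sign alternation of Anderson--Griffeth--Miller \cite{AGM}.

Let $\LBS_m(H)$ be the finite set of local binary search labelings of a forest $H$ by integers in $m$ colors. To each $\lambda\in\LBS_m(H)$ we attach an explicit word $\omega(H,\lambda)$ in Section~\ref{subsec:words}. It has one underlined letter for each node of $H$, and each of its other letters carries a weight $\alpha_{ij}$. Write $\cR(\omega;D)$ for the set of subwords of $\omega$ that contain all underlined letters and spell a word of $D$. Write $\wt(\pi)$ for the product of the weights in a subword $\pi$. The following is our main result.

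\begin{maintheorem}[Section~\ref{sec:rules}]\label{main:C}
For every permutation $w$ and all indexed forests $F,G$ there are finite expansions $\groth w=\sum_H\widetilde a^H_w\,\gp H$ and $\gp F\gp G=\sum_H\widetilde c^{\,H}_{F,G}\,\gp H$, with
\begin{align*}
\widetilde a^H_w&=\sum_{\lambda\in\LBS_1(H)}\ \sum_{\pi\in\cR(\omega(H,\lambda);\,\Hecke(w))}\beta^{|\pi|-\ell(w)}\wt(\pi),\\
\widetilde c^{\,H}_{F,G}&=\sum_{\lambda\in\LBS_2(H)}\ \sum_{\pi\in\cR(\omega(H,\lambda);\,\KSyl(F)\shuffle\KSyl(G))}\beta^{|\pi|-|F|-|G|}\wt(\pi).
\end{align*}
In particular all these coefficients are positive. In the first formula each $\wt(\pi)$ is a product of distinct $\alpha_{ij}$.
\end{maintheorem}

At $\beta=0$ only reduced words of $w$, respectively shuffles of Sylvester words of $F$ and $G$, contribute, and we obtain the coefficients in \eqref{eq:two}. For double fundamental polynomials the rule says to shuffle two words and then split the result into monotone factors; see Corollary~\ref{cor:shuffle}. With $m$ colors the same formula expands any product of $m$ double Grothendieck or double grove polynomials.

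\subsection{Prior work}
Forest polynomials are due to Nadeau--Tewari \cite{NT}. They described both expansions in \eqref{eq:two} at $\tl=0$ by an insertion algorithm, and our use of local binary search labelings and of shuffles in an alphabet with several copies of each integer follows theirs. Samuel \cite{Sam} gave another rule for the product at $\tl=0$. Grove polynomials were introduced in \cite{NST}, where the positivity assertion of Theorem~\ref{main:C} is proved for $\tl=0$ by straightening. From that paper we take the idea of trimming right children with a different operation, and the outline of the proof that duality yields a basis.

Two parts of \cite[Question 1.2]{BGNST} have been answered before. Lee \cite{Lee} interpreted the coefficients of double Schur polynomials in the double fundamental basis, which is part (2), and also the coefficients $\widetilde a^H_w$ at $\tl=0$. Bai--Li--Wang \cite{BLW} proved a Monk rule for double forest polynomials, which covers part (4), together with Pieri rules for ordinary forest polynomials. To our knowledge parts (1) and (3) were open, and the theory with both $\beta\neq0$ and $\tl\ne0$ had not been constructed. Spink--Tewari \cite{ST} have extended recursive Graham-positivity to a larger family of toric subvarieties of the flag variety, and they ask for non-recursive formulas. Theorem~\ref{main:C} gives these in the quasisymmetric case; we do not treat their general family.

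The vine word, and the variable-swapping argument in Proposition~\ref{prop:groth}, are from \cite{BGNST}. Writing a subword model as a noncommutative product is the method of Fomin--Kirillov \cite{FK}. Alternating products similar to \eqref{eq:vineproduct} are used for quasisymmetric functions in \cite{AFNT}. Our new ingredient is Lemma~\ref{lem:local}, which shows that trimming such a product gives a positive sum of products of the same shape.

\subsection{Outline of the article}
Section~\ref{sec:prelim} collects what we need on forests and words. In Section~\ref{sec:vine} we define double grove polynomials and put double Grothendieck polynomials in the same model. Section~\ref{sec:extract} computes every composite of trimming operations on this model. We deduce Theorem~\ref{main:A} in Section~\ref{sec:basis}, Theorem~\ref{main:C} in Section~\ref{sec:rules}, and Theorem~\ref{main:B} in Section~\ref{sec:eval}. Table~\ref{table:words} at the end lists the words $\omega(H,\lambda)$ for small trees.

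\section{Combinatorial preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection{Indexed forests}
An \emph{indexed forest} $F\in\Forest$ is an infinite sequence of plane binary trees, only finitely many of which are not a single leaf. The leaves are numbered $1,2,\dots$ from left to right. We reserve the word \emph{node} for internal vertices, and write $|F|$ for their number. A node $v$ has children $v_L$ and $v_R$, and is \emph{terminal} if both are leaves. It is of \emph{right type} if it is a right child, and of \emph{left type} if it is a left child or a root. The forests whose nontrivial trees have all leaves in $[n]$ form the set $\Forest_n$.

For a vertex $u$, let $l(u)$ and $r(u)$ be the numbers of the leftmost and rightmost leaves of the subtree rooted at $u$. We identify a node $v$ with its \emph{canonical label} $r(v_L)$. The following is immediate by induction on subtrees.

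\begin{fact}\label{fact:interval}
The nodes of the subtree rooted at $u$ are $l(u),\dots,r(u)-1$. If $u$ is a node, those in its left subtree are smaller than $u$ and those in its right subtree are larger. If $\rho$ is a root, then no node has label $r(\rho)$.
\end{fact}

Let $\LTer(F)\subset\NN$ be the set of terminal nodes, and let $\ZigZag_n$ be the set of forests with $\LTer(F)\subset\{n\}$. A \emph{Sylvester word} of $F$ lists each node once, parents before children; these words form the set $\Syl(F)$. A word with distinct letters lies in $\Syl(F)$ for exactly one $F$ \cite[\S3.1]{BGNST}.

\begin{defn}
A \emph{$K$-Sylvester word} of $F$ is a word whose set of letters is the set of nodes of $F$, and in which every occurrence of a node precedes every occurrence of its proper descendants. These words form the set $\KSyl(F)$.
\end{defn}

The bijection $\ForToNC\colon\Forest_n\to\NC_n$ of \cite[\S7.2]{BGNST} is the following. Remove the edge from each node of right type to its left child. The leaves $b_1<\dots<b_j$ of each resulting component then form a cycle of $\sigma=\ForToNC(F)$, with $\sigma(b_1)=b_j$ and $\sigma(b_i)=b_{i-1}$ for $i>1$.

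\subsection{Closed sets of words}
Let $\Al_m=\NN\times[m]$, ordered lexicographically. The letter $a=(j,i)$ has \emph{value} $\val(a)=j$ and \emph{color} $i$, and we set $t_a=t_j$. Thus $\Al_1=\NN$, and we write $\Al_2=\{1<1'<2<2'<\cdots\}$.

A \emph{cut} is a gap between two consecutive letters, or the gap before the first letter. Cuts and letters are compared in the evident way. We write $a^-$ and $a^+$ for the cuts just below and just above $a$, and $j-\half$ for the cut just below the smallest letter of value $j$.

\begin{defn}\label{def:closed}
A nonempty set $D$ of words in finitely many letters of $\Al_m$ is \emph{closed} if it is stable under both directions of the following moves.
\begin{enumerate}[label=(M\arabic*)]
\item $\mathbf p\,aa\,\mathbf q\leftrightarrow\mathbf p\,a\,\mathbf q$.
\item $\mathbf p\,ac\,\mathbf q\leftrightarrow\mathbf p\,ca\,\mathbf q$, provided that some integer strictly between $\val(a)$ and $\val(c)$ is not the value of a letter of $\mathbf q$.
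\end{enumerate}
We write $d(D)$ for the smallest length of a word in $D$.
\end{defn}

The move (M2) is the Sylvester relation of \cite[\S3.1]{BGNST}, extended to arbitrary words.

The \emph{Hecke algebra} has generators $g_1,g_2,\dots$ subject to $g_i^2=\beta g_i$ and the commutation and braid relations of $S_\infty$. It has a basis $\{g_w\}$, and $\Hecke(w)$ is the set of words $i_1\cdots i_k$ with $g_{i_1}\cdots g_{i_k}=\beta^{k-\ell(w)}g_w$. Given sets $D_1,\dots,D_m$ of words in $\NN$, let $D_1\shuffle\cdots\shuffle D_m$ be the set of words in $\Al_m$ whose letters of color $i$ spell a word of $D_i$ for every $i$.

\begin{lem}\label{lem:closed}
The sets $\Hecke(w)$ and $\KSyl(F)$ are closed, with $d=\ell(w)$ and $d=|F|$ respectively. If $D_1,\dots,D_m$ are closed then so is $D_1\shuffle\cdots\shuffle D_m$, with $d=\sum_i d(D_i)$.
\end{lem}
\begin{proof}
The values of $d$ and stability under (M1) are clear, as is stability of $\Hecke(w)$ under (M2).

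Suppose that $\mathbf p\,ac\,\mathbf q\in\KSyl(F)$ and that $a$ is an ancestor of $c$. By Fact~\ref{fact:interval}, every integer strictly between $a$ and $c$ is a descendant of $a$, and so occurs in $\mathbf q$. Hence (M2) only exchanges incomparable nodes, and it preserves $\KSyl(F)$.

In a shuffle, exchanging letters of different colors changes none of the one-colored subwords. A move (M2) on two letters of color $i$ is a move (M2) on the subword of color $i$.
\end{proof}

\section{A vine model in $K$-theory}\label{sec:vine}

\subsection{Double grove polynomials}
A \emph{weighted word} $\omega$ is a word in $\Al_m$ in which each position is either underlined or carries a weight. A subword is a set of positions. With $\cR(\omega;D)$ and $\wt$ as in the introduction, define for closed $D$
\[
Z_D(\omega)=\sum_{\pi\in\cR(\omega;D)}\beta^{|\pi|-d(D)}\wt(\pi).
\]

The \emph{vine word} $\widetilde\omega_{[n]}$ has no underlined letters and is a concatenation of $n$ syllables. The $k$th syllable first lists the letters $a$ with $k\le\val(a)\le n$ in decreasing order, with weights $x_k\ominus t_a$. It then lists those with $k<\val(a)\le n$ in increasing order, with weights $t_a\ominus t_k$.

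\begin{defn}\label{def:grove}
For closed $D$ let $V_D=Z_D(\widetilde\omega_{[n]})\in\kk[\xl]$, where $n$ is at least as large as every value used in $D$. This does not depend on $n$. The \emph{double grove polynomial} of $F$ is $\gp F=V_{\KSyl(F)}$.
\end{defn}

The letters of any one color in $\widetilde\omega_{[n]}$ form the vine word for $m=1$, and a subword is chosen independently in each color. Therefore
\begin{equation}\label{eq:product}
V_{D_1\shuffle\cdots\shuffle D_m}=V_{D_1}\cdots V_{D_m}.
\end{equation}

\begin{eg}\label{eg:small}
In examples we name a forest by one of its Sylvester words. We have $\gp{1}=x_1\ominus t_1$ and
\[
\gp{12}=(x_1\ominus t_1)\big((t_2\ominus t_1)\oplus(x_2\ominus t_2)\big)=(x_1\ominus t_1)(x_2\ominus t_1),\qquad \gp{312}=(x_1\ominus t_3)\,\gp{12}.
\]
\end{eg}

\begin{prop}\label{prop:special}
At $\beta=0$ the polynomial $\gp F$ is the double forest polynomial $\fp F$. At $\tl=0$ it is the grove polynomial of \cite{NST}.
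\end{prop}
\begin{proof}
At $\beta=0$ only Sylvester words contribute, and the weights become $x_k-t_j$ and $t_j-t_k$. This sum equals $\fp F$ by \cite[Theorem 5.1]{BGNST}.

At $\tl=0$ the increasing half of each syllable has weight zero. A contributing subword is then given by a nonempty set $S_v\subset[v]$ of syllables for each node $v$, and its weight is $\prod_v\prod_{k\in S_v}x_k$. It is $K$-Sylvester exactly when $\max S_v\le\min S_{v_L}$ and $\max S_v<\min S_{v_R}$ hold for all children that are nodes. Give the leaf $j$ the set $\{j\}$. Then the conditions $S_v\subset[v]$ imply these inequalities for leaf children too. Conversely, the inequalities for all children give $\max S_v\le l(v)\le v$. So we recover the compatible set-valued labelings by which \cite{NST} define grove polynomials, with the same powers of $\beta$.
\end{proof}

\subsection{The vine model as a product}
Let $\mathcal A$ be the algebra generated by elements $g_a$, for $a\in\Al_m$, subject only to $g_a^2=\beta g_a$. Its coefficients are polynomials over $\kk$, and they are central. For closed $D$, stability under (M1) gives a well-defined linear form on $\mathcal A$:
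\[
\langle g_{a_1}\cdots g_{a_k}\rangle_D=\begin{cases}\beta^{k-d(D)}&\text{if }a_1\cdots a_k\in D,\\0&\text{otherwise.}\end{cases}
\]
Put $h_a(y)=1+yg_a$. Then $h_a(y)h_a(y')=h_a(y\oplus y')$, so $h_a(t_i\ominus t_j)^{-1}=h_a(t_j\ominus t_i)$. Also
\begin{equation}\label{eq:absorb}
g_a\,h_a(y\ominus t_a)=h_a(y\ominus t_a)\,g_a=\frac{1+\beta y}{1+\beta t_a}\,g_a.
\end{equation}
For a weighted word $\omega$, let $[\omega]\in\mathcal A$ be the ordered product of $g_a$ for each underlined letter $a$ and $h_a(y)$ for each letter $a$ of weight $y$. Expanding the product shows that $Z_D(\omega)=\langle[\omega]\rangle_D$.

Fix $n$ and use only letters of value at most $n$. For a cut $\kappa$ and $k\in[n]$ define
\[
A_\kappa(z)=\prod^{\searrow}_{a>\kappa}h_a(z\ominus t_a),\qquad J_k=A_{k+\frac12}(t_k)^{-1}=\prod^{\nearrow}_{\val(a)>k}h_a(t_a\ominus t_k).
\]
The arrows indicate decreasing and increasing order. Then
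\begin{equation}\label{eq:vineproduct}
V_D=\big\langle A_{\frac12}(x_1)J_1\;A_{\frac32}(x_2)J_2\cdots A_{n-\frac12}(x_n)J_n\big\rangle_D.
\end{equation}

\subsection{Double Grothendieck polynomials}
The polynomials $\groth w$ for $w\in S_{n+1}$ are defined by $\groth{w_0}=\prod_{i+j\le n+1}(x_i\ominus t_j)$ and
\[
\groth{ws_j}=\partial_j\big((1+\beta x_{j+1})\groth w\big)\quad\text{if }\ell(ws_j)<\ell(w),
\]
where $\partial_j=(1-s_j)/(x_j-x_{j+1})$. We use the standard facts that $\groth w$ involves only $x_1,\dots,x_n$ and that $\groth w(\tl;\tl)=\delta_{w,\mathrm{id}}$ \cite{FK,LS}.

\begin{prop}\label{prop:groth}
We have $\groth w=V_{\Hecke(w)}$.
\end{prop}
\begin{proof}
In the Hecke algebra set $\mathcal H(x_1,\dots,x_{n+1})=\sum_{w\in S_{n+1}}\groth w\,g_w$. This does not depend on its last argument. If $\ell(ws_j)<\ell(w)$, then $\groth{ws_j}$ is fixed by $s_j$, and the recursion can be rewritten as
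\[
\groth w=\big(1+\beta(x_j\ominus x_{j+1})\big)\,s_j\groth w+(x_j\ominus x_{j+1})\,\groth{ws_j}.
\]
Comparing coefficients of $g_w$ and $g_{ws_j}$ gives $\mathcal H=(s_j\mathcal H)\,h_j(x_j\ominus x_{j+1})$. In words: if we exchange two adjacent arguments so that $y,y'$ arrive in positions $j,j+1$, then $\mathcal H$ is multiplied on the right by $h_j(y\ominus y')$.

Let $\mathcal H_k$ be the value of $\mathcal H$ when its first $n$ arguments are $x_1,\dots,x_k,t_{k+1},\dots,t_n$. Start from $\mathcal H_{k-1}=\mathcal H(x_1,\dots,x_{k-1},t_k,\dots,t_n,x_k)$. Moving $x_k$ left to position $k$ multiplies by $h_n(x_k\ominus t_n)\cdots h_k(x_k\ominus t_k)$. Then moving $t_k$ right to position $n+1$ multiplies by $h_{k+1}(t_{k+1}\ominus t_k)\cdots h_n(t_n\ominus t_k)$. Hence $\mathcal H_k=\mathcal H_{k-1}A_{k-\frac12}(x_k)J_k$.

Since $\mathcal H_0=1$, the element $\mathcal H=\mathcal H_n$ is the image in the Hecke algebra of the product in \eqref{eq:vineproduct}. The form $\langle\cdot\rangle_{\Hecke(w)}$ extracts the coefficient of $g_w$ from this image.
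\end{proof}

\section{Trimming the vine model}\label{sec:extract}

\subsection{Trimming operations}
Fix a forest $H$ and a word $v_1\cdots v_k\in\Syl(H)$. Attach a variable $z_u$ to each vertex $u$, taking $z_u=x_j$ when $u$ is the leaf $j$. For a node $v$ define substitutions
\[
\sR^+_v\colon(z_{v_L},z_{v_R})\mapsto(z_v,t_v),\qquad \sR^-_v\colon(z_{v_L},z_{v_R})\mapsto(t_v,z_v),
\]
and operations
\[
\sE_v=\frac{\sR_v^+-\sR_v^-}{z_v-t_v},\qquad \sE^L_v=(1+\beta t_v)\,\sE_v,\qquad \sE^R_v=(1+\beta z_v)\,\sE_v.
\]
These take polynomials to polynomials, because $\sR_v^+$ and $\sR^-_v$ agree at $z_v=t_v$. Let $\ev_H$ be the substitution $z_\rho\mapsto t_{r(\rho)}$ for all roots $\rho$, including those of trivial trees.

\begin{defn}
A \emph{decoration} $\sX$ of $H$ is a choice of $\sX_v\in\{\sR^+_v,\sR^-_v,\sE^L_v,\sE^R_v\}$ for each node. It defines a $\kk$-linear map
\[
\Phi_{H,\sX}=\ev_H\,\sX_{v_1}\cdots\sX_{v_k}\colon\kk[\xl]\to\kk.
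\]
We write $\epsilon_H$ for this map when $\sX_v=\sE^L_v$ at nodes of left type and $\sX_v=\sE^R_v$ at nodes of right type.
\end{defn}

Operations at incomparable nodes involve disjoint sets of variables, so $\Phi_{H,\sX}$ does not depend on the Sylvester word. At $\beta=0$ the map $\epsilon_H$ is the operator $[\ev\star\sE_H]$ of \cite[\S10]{BGNST}, and at $\tl=0$ it is the grove extractor of \cite{NST} followed by the constant term.

\subsection{States and their words}\label{subsec:words}
\begin{defn}\label{def:state}
A \emph{state} of $(H,\sX)$ assigns a cut $\kappa(u)$ of $\Al_m$ to each vertex. The leaf $j$ receives $j-\half$. At a node $v$, with $p=\kappa(v_L)$ and $q=\kappa(v_R)$, we require
\[
\kappa(v)=\begin{cases}
p&\text{if }\sX_v=\sR^+_v,\\
q&\text{if }\sX_v=\sR^-_v,\\
a^+\text{ for some letter }p<a<q&\text{if }\sX_v=\sE^L_v,\\
a^-\text{ for some letter }p<a<q&\text{if }\sX_v=\sE^R_v.
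\end{cases}
\]
In the last two cases we call $a$ the \emph{label} $\lambda(v)$.
\end{defn}

By induction from the leaves, $l(u)-\half\le\kappa(u)\le r(u)-\half$ for every vertex. So at each node
\begin{equation}\label{eq:bounds}
l(v)-\half\le p\le v-\half\qquad\text{and}\qquad v+\half\le q\le r(v)-\half.
\end{equation}

\begin{defn}\label{def:word}
The \emph{block} $B_v$ of a node $v$ is the weighted word consisting of
\begin{enumerate}
\item the underlined letter $\ul{\lambda(v)}$, if $v$ has a label; then
\item the letters $p<c<\kappa(v)$ with $\val(c)<v$, in decreasing order, with weights $t_v\ominus t_c$; then
\item the letters $\kappa(v)<c<q$ with $\val(c)>v$, in increasing order, with weights $t_c\ominus t_v$.
\end{enumerate}
The \emph{crown} $C_\rho$ of a root $\rho$ consists of the letters $c>\kappa(\rho)$ with $\val(c)<r(\rho)$, in decreasing order, with weights $t_{r(\rho)}\ominus t_c$. If $\rho_1,\rho_2,\dots$ are the roots from left to right, we set
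\[
\omega(H,\kappa)=C_{\rho_1}C_{\rho_2}\cdots\,B_{v_1}B_{v_2}\cdots B_{v_k}.
\]
\end{defn}

Trivial trees have empty crowns, and every weight is some $\alpha_{ij}$. By \eqref{eq:bounds} and Fact~\ref{fact:interval}, the values in $B_v$ are nodes of the subtree rooted at $v$.

For the decoration defining $\epsilon_H$, we have $p=\lambda(v_L)^+$ whenever $v_L$ is a node, and $q=\lambda(v_R)^-$ whenever $v_R$ is a node. So its states correspond to the maps $\lambda$ from the nodes of $H$ to $\Al_m$ such that
\[
\lambda(v_L)<\lambda(v)<\lambda(v_R)\quad\text{for every node }v,
\]
where $\lambda$ takes the value $j-\half$ on the leaf $j$. These are the \emph{local binary search labelings} of $H$. We denote their set by $\LBS_m(H)$, and write $\omega(H,\lambda)$ for the word of the corresponding state.

\begin{eg}
Let $H$ have Sylvester word $132$, so that the root $1$ has right child $3$, which has left child $2$. For $m=1$ we must have $\lambda(2)=2$ and $\lambda(3)=3$, while $\lambda(1)\in\{1,2\}$. Writing $c_{ij}$ for a letter $c$ of weight $\alpha_{ij}$, the two words are $3_{34}\,2_{24}\,\ul1\,2_{12}\,\ul3\,\ul2$ and $3_{34}\,\ul2\,\ul3\,\ul2$.
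\end{eg}

All three main theorems follow from the next statement.

\begin{thm}\label{thm:master}
For every closed set $D$ of words in $\Al_m$, every forest $H$ and every decoration $\sX$,
\[
\Phi_{H,\sX}\,V_D=\sum_{\kappa}Z_D\big(\omega(H,\kappa)\big),
\]
where $\kappa$ runs over the states of $(H,\sX)$.
\end{thm}

We prove it in Section~\ref{subsec:proof}, after treating a single node.

\subsection{Trimming one node}
Fix $D$. For an integer $b$, write $X\equiv_bY$ if $\langle PXQ\rangle_D=\langle PYQ\rangle_D$ for every $P\in\mathcal A$ and every $Q$ in the subalgebra generated by the $g_a$ with $\val(a)\ne b$. This relation is preserved by linear combinations and by left multiplication. Nonzero polynomial factors can be cancelled from it, since the form takes values in a domain.

\begin{lem}\label{lem:commute}
If $X$ involves only letters of value less than $b$, and $Y$ only letters of value greater than $b$, then $XY\equiv_bYX$.
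\end{lem}
\begin{proof}
By linearity we may assume that $P,X,Y,Q$ are monomials. None of $X,Y,Q$ contains a letter of value $b$. So the letters of $X$ can be moved past those of $Y$ one at a time by (M2), which preserves length and membership in $D$.
\end{proof}

\begin{lem}\label{lem:local}
Let $v$ be a node, and let $p\le v-\half$ and $v+\half\le q\le n+\half$ be cuts. For each of the four choices of $\sX_v$,
\[
\sX_v\Big(A_p(z_{v_L})\,J_v\,A_q(z_{v_R})\Big)\equiv_v\sum_{\kappa(v)}A_{\kappa(v)}(z_v)\,[B_v],
\]
where the sum is over the cuts $\kappa(v)$ allowed by Definition~\ref{def:state}.
\end{lem}
\begin{proof}
Write $z=z_v$ and $Y=A_p(z_{v_L})J_vA_q(z_{v_R})$. For a cut $p\le\kappa\le q$ put $N_\kappa=N^<_\kappa N^>_\kappa$, where
\[
N_\kappa^<=\prod^{\searrow}_{\substack{p<c<\kappa\\ \val(c)<v}}h_c(t_v\ominus t_c),\qquad
N_\kappa^>=\prod^{\nearrow}_{\substack{\kappa<c<q\\ \val(c)>v}}h_c(t_c\ominus t_v).
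\]
Thus $[B_v]=N_{\kappa(v)}$ if $v$ has no label, and $[B_v]=g_aN_{\kappa(v)}$ if it has label $a$.

\emph{The case $\sR^+_v$.} In $J_vA_q(t_v)$ the factors with $c>q$ cancel in pairs, leaving $N_p^>=N_p$. Hence $\sR_v^+Y=A_p(z)N_p$.

\emph{The case $\sR^-_v$.} Letters of value $v$ contribute $h_c(0)=1$ to $A_p(t_v)$, so $A_p(t_v)=J_v^{-1}N_q$. Here $N_q=N_q^<$ involves only values less than $v$, while $J_vA_q(z)$ involves only values greater than $v$. By Lemma~\ref{lem:commute},
\[
\sR^-_vY=J_v^{-1}\,N_q\,J_vA_q(z)\equiv_vA_q(z)N_q.
\]

\emph{The cases $\sE^L_v$ and $\sE^R_v$.} We first claim that for every letter $p<a<q$,
\begin{equation}\label{eq:step}
N_{a^+}\equiv_vh_a(t_v\ominus t_a)\,N_{a^-}.
\end{equation}
If $\val(a)\le v$, the two sides are equal by definition. If $\val(a)>v$, then $N^<_{a^-}=N^<_{a^+}$ and $N^>_{a^-}=h_a(t_a\ominus t_v)N^>_{a^+}$. Lemma~\ref{lem:commute} moves $h_a(t_v\ominus t_a)$ past $N^<_{a^-}$, where it cancels with $h_a(t_a\ominus t_v)$. This proves \eqref{eq:step}.

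Since $A_{a^-}(z)=A_{a^+}(z)h_a(z\ominus t_a)$, we deduce
\begin{align*}
A_{a^-}(z)N_{a^-}-A_{a^+}(z)N_{a^+}&\equiv_vA_{a^+}(z)\big(h_a(z\ominus t_a)-h_a(t_v\ominus t_a)\big)N_{a^-}\\
&=\frac{z-t_v}{1+\beta t_a}\,A_{a^+}(z)\,g_a\,N_{a^-}.
\end{align*}
Summed over $p<a<q$, the left side telescopes to $A_p(z)N_p-A_q(z)N_q\equiv_v\sR^+_vY-\sR^-_vY$. Therefore
\[
\sE_vY\equiv_v\sum_{p<a<q}\frac1{1+\beta t_a}\,A_{a^+}(z)\,g_a\,N_{a^-}.
\]
Now multiply by $1+\beta t_v$ or by $1+\beta z$, and use \eqref{eq:absorb} and \eqref{eq:step}:
\begin{align*}
\sE^L_vY&\equiv_v\sum_{p<a<q}A_{a^+}(z)\,g_a\,h_a(t_v\ominus t_a)N_{a^-}\equiv_v\sum_{p<a<q}A_{a^+}(z)\,g_aN_{a^+},\\
\sE^R_vY&\equiv_v\sum_{p<a<q}A_{a^+}(z)\,h_a(z\ominus t_a)\,g_aN_{a^-}=\sum_{p<a<q}A_{a^-}(z)\,g_aN_{a^-}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}\label{subsec:proof}
Choose $n$ so that $H\in\Forest_n$ and all values in $D$ are at most $n$, and ignore the leaves beyond $n$. For $0\le s\le k$, let $H_s$ be the forest obtained from $H$ by removing the nodes $v_1,\dots,v_s$, and let $\rho_1,\dots,\rho_e$ be its roots from left to right. We claim that
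\begin{equation}\label{eq:induction}
\sX_{v_{s+1}}\cdots\sX_{v_k}V_D=\sum_{\kappa}\Big\langle\prod_{i=1}^eA_{\kappa(\rho_i)}(z_{\rho_i})J_{r(\rho_i)}\cdot[B_{v_{s+1}}]\cdots[B_{v_k}]\Big\rangle_D,
\end{equation}
where $\kappa$ runs over the states of $H_s$ for the restriction of $\sX$. For $s=k$ this is \eqref{eq:vineproduct}.

Assume \eqref{eq:induction} for some $s\ge1$, and let $v=v_s$. The children of $v$ are consecutive roots of $H_s$, with $r(v_L)=v$ and $r(v_R)=r(v)$. So each summand has the form
\[
\big\langle P\cdot A_p(z_{v_L})J_vA_q(z_{v_R})\cdot Q\,W\big\rangle_D.
\]
Here $W$ is the product of the blocks, $Q$ is $J_{r(v)}$ times the factors of the later roots, and none of $P,Q,W$ involves $z_{v_L}$ or $z_{v_R}$. All values in $Q$ exceed $r(v)$, because a later root $\rho$ has $\kappa(\rho)\ge l(\rho)-\half\geq r(v)+\half$. All values in $W$ are nodes of $H_s$, so by Fact~\ref{fact:interval} they differ from $v$ and from $r(v)$.

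In particular $QW$ has no letter of value $v$. By Lemma~\ref{lem:local}, applying $\sX_v$ to the summand gives
\[
\sum_{\kappa(v)}\big\langle P\,A_{\kappa(v)}(z_v)\,[B_v]\,Q\,W\big\rangle_D.
\]
All values in $B_v$ are less than $r(v)$, so Lemma~\ref{lem:commute} with $b=r(v)$ lets us exchange $[B_v]$ and $Q$. This gives \eqref{eq:induction} for $s-1$.

Finally take $s=0$ and apply $\ev_H$. For a root $\rho$ with $r=r(\rho)$, its factor becomes
\[
A_{\kappa(\rho)}(t_r)J_r=J_r^{-1}[C_\rho]J_r\equiv_r[C_\rho],
\]
by Lemma~\ref{lem:commute}. No letter of value $r$ occurs to the right of this factor, so it may be replaced by $[C_\rho]$. Doing so for each root from left to right leaves $\langle[\omega(H,\kappa)]\rangle_D=Z_D(\omega(H,\kappa))$.\qed

\section{Duality and the double grove basis}\label{sec:basis}

\begin{thm}\label{thm:dual}
For all forests $F$ and $H$ we have $\epsilon_H\gp F=\delta_{F,H}$.
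\end{thm}

The proof uses one property of $K$-Sylvester words.

\begin{lem}\label{lem:pattern}
Let $\pi\in\KSyl(F)$ and $a\ne c$. Suppose that an occurrence of $c$ in $\pi$ is followed by an occurrence of $a$ and of every integer strictly between $a$ and $c$. Then it is not preceded by an occurrence of $a$.
\end{lem}
\begin{proof}
All integers from $a$ to $c$ are nodes of $F$. By Fact~\ref{fact:interval}, $a$ and $c$ lie in the same tree, and their lowest common ancestor $b$ lies weakly between them. If $b\neq c$, then $b$ is a proper ancestor of $c$ that occurs after $c$, which is impossible. So $c$ is an ancestor of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Theorem~\ref{thm:master}, $\epsilon_H\gp F$ is a sum over the pairs consisting of $\lambda\in\LBS_1(H)$ and $\pi\in\cR(\omega(H,\lambda);\KSyl(F))$. Take such a pair. We show, working up from the leaves of $H$, that every letter $a$ of $\pi$ in a block $B_v$ equals $v$.

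By induction, each node $u$ strictly below $v$ has $\lambda(u)=u$. The underlined letters of these nodes belong to $\pi$ and come after $B_v$, ancestors first. We have $\lambda(v_L)<a<\lambda(v_R)$. Suppose $a<v$. Then $v_L$ is not a leaf, so it is a node $c<a$, and $c+1,\dots,a$ are descendants of $c$ in $H$. The underlined $c$ is thus preceded by $a$ and followed by $c+1,\dots,a$, contrary to Lemma~\ref{lem:pattern}. The case $a>v$ is excluded in the same way using $c=v_R$. So $a=v$.

It follows that $\lambda(v)=v$ for every $v$, and that $\pi$ uses only the underlined letter of each block. A letter $a$ in the crown of a nontrivial tree with root $c$ satisfies $c<a<r(c)$, so it is again excluded by Lemma~\ref{lem:pattern}. Thus $\pi$ consists of the underlined letters and spells $v_1\cdots v_k\in\Syl(H)$, which forces $F=H$. For $F=H$ this pair does occur, and it contributes $1$.
\end{proof}

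\begin{thm}\label{thm:basis}
Every $f\in\kk[\xl]$ is the finite sum $f=\sum_H(\epsilon_Hf)\,\gp H$. Hence the double grove polynomials form a $\kk$-basis of $\kk[\xl]$.
\end{thm}
\begin{proof}
Let $f\in\kk[x_1,\dots,x_n]$ have degree $d$ in $\xl$, and suppose $\epsilon_Hf\ne0$. Any terminal node of $H$ can be trimmed first, so all terminal nodes are at most $n$. The operation $\sE^L_v$ lowers the total degree in the variables $z_u$, and $\sE^R_v$ does not raise it. So $H$ has at most $d$ nodes of left type. The parent of a node of right type has a terminal node in its right subtree, and so is less than $n$. Hence there are at most $n$ nodes of right type. Thus $|H|\le d+n$ and each nontrivial tree of $H$ has a leaf in $[n]$, which leaves finitely many $H$.

By Theorem~\ref{thm:dual}, the polynomial $f'=f-\sum_H(\epsilon_Hf)\gp H$ is killed by every $\epsilon_H$. Suppose $f'\neq0$. After dividing by a power of $\beta$ we may assume $f'|_{\beta=0}\ne0$. The double forest polynomials form a $\ZZ[\tl]$-basis of $\ZZ[\tl][\xl]$ \cite[Corollary 4.6]{BGNST}, so $f'\equiv\sum_Fb_F\gp F\pmod\beta$ with $b_F\in\ZZ[\tl]$ not all zero. Applying $\epsilon_H$ gives $b_H\equiv0\pmod\beta$ for all $H$, a contradiction. Linear independence follows from Theorem~\ref{thm:dual}.
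\end{proof}

\begin{cor}\label{cor:qsym}
The $\gp F$ with $\LTer(F)\subset[n]$ form a basis of $\kk[x_1,\dots,x_n]$. Those with $F\in\ZigZag_n$ form a basis of its subring of equivariantly quasisymmetric polynomials.
\end{cor}
\begin{proof}
Let $\sE_i$ be the operation at a node whose children are the leaves $i$ and $i+1$. Apply \eqref{eq:induction} to the forest with this single node. It gives $\sE_i^L\gp F=\langle Pg_i\rangle_{\KSyl(F)}$ for some $P$. A nonempty $K$-Sylvester word ends in a terminal node, so $\sE_i\gp F=0$ when $i\notin\LTer(F)$. Conversely, if $\sE_if=0$, then $\epsilon_Hf=0$ whenever $i\in\LTer(H)$.

By Theorem~\ref{thm:basis}, for any $S\subset\NN$ the $\gp F$ with $\LTer(F)\subset S$ therefore form a basis of $\bigcap_{i\notin S}\ker\sE_i$. For $S=[n]$ this intersection is $\kk[x_1,\dots,x_n]$, since $\sE_if\ne0$ when $x_i$ is the last variable occurring in $f$. For $S=\{n\}$ it is the equivariantly quasisymmetric subring.
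\end{proof}

With Proposition~\ref{prop:special}, this completes the proof of Theorem~\ref{main:A}.

\section{Positive expansion rules}\label{sec:rules}

\subsection{The general rule}
\begin{thm}\label{thm:rule}
Let each of $f_1,\dots,f_m$ be a double Grothendieck polynomial $\groth w$ or a double grove polynomial $\gp F$. Let $D_i$ be the corresponding set $\Hecke(w)$ or $\KSyl(F)$, and let $D=D_1\shuffle\cdots\shuffle D_m$. Then
\[
f_1\cdots f_m=\sum_{H\in\Forest}\Big(\sum_{\lambda\in\LBS_m(H)}Z_D\big(\omega(H,\lambda)\big)\Big)\,\gp H.
\]
The expansion is finite and its coefficients are positive.
\end{thm}
\begin{proof}
The set $D$ is closed by Lemma~\ref{lem:closed}, and $f_1\cdots f_m=V_D$ by \eqref{eq:product} and Proposition~\ref{prop:groth}. By Theorem~\ref{thm:basis} the coefficient of $\gp H$ is $\epsilon_HV_D$, which is computed by Theorem~\ref{thm:master}. Each term is a nonnegative power of $\beta$ times a product of elements $\alpha_{ij}$.
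\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
The two formulas are the cases $m=1$ and $m=2$ of Theorem~\ref{thm:rule}. For the last assertion let $m=1$. The weight of a letter $c$ in $B_v$ is indexed by the node $v$ and its proper descendant $c$. The weight of a letter $c$ in $C_\rho$ is indexed by $c$ and by $r(\rho)$, which is not a node. So the pair of indices determines the position, and the weights in $\omega(H,\lambda)$ are distinct.
\end{proof}

\begin{eg}
In Table~\ref{table:words}, the words with a subword in $\Hecke(321)$ containing all underlined letters are $2_{23}\,\ul1\,\ul2$ and $3_{34}\,\ul2\,2_{23}\,\ul1\,\ul2$. They give the terms
\[
\alpha_{23}\,\gp{12}+(1+\beta\alpha_{23})\,\gp{312}.
\]
By Example~\ref{eg:small} this sum is $(x_1\ominus t_1)(x_2\ominus t_1)(x_1\ominus t_2)$, which is indeed $\groth{321}$.
\end{eg}

\subsection{The equivariant shuffle rule}
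Now set $\beta=0$. Let $\mathbf e=(0^{n-\ell},e_1,\dots,e_\ell)$ be a padded composition, with positive parts $e_i$ of sum $k\ge1$. The double fundamental polynomial $\fund{\mathbf e}$ is $\fp H$ for the forest $H\in\ZigZag_n$ with code $\mathbf e$ \cite[\S4.1]{BGNST}. The nodes of $H$ form a path. Its unique Sylvester word $v(\mathbf e)=v_1\cdots v_k$ is given by $v_k=n$ and, for $i<k$,
\[
v_i=\begin{cases}\min(v_{i+1},\dots,v_k)-1&\text{if }i\in\{e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_{\ell-1}\},\\ \max(v_{i+1},\dots,v_k)+1&\text{otherwise.}\end{cases}
\]
We use this formula for $i=0$ as well, so that $v_0=\max(v_1,\dots,v_k)+1$.

\begin{defn}
An \emph{$\mathbf e$-splitting} of a word $a_1\cdots a_N$ in $\Al_2$ is a sequence $0=j_0<j_1<\dots<j_k=N$ such that, for each $0\le i<k$, the factor $a_{j_i}\cdots a_{j_{i+1}}$ (omitting $a_0$) is
\begin{itemize}
\item strictly decreasing with values at most $v_i$, if $v_{i+1}<v_i$;
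\item strictly increasing with values at least $v_i$, if $v_{i+1}>v_i$.
\end{itemize}
A position $j_i<j<j_{i+1}$ has weight $t_{v_i}-t_{a_j}$ in the first case and $t_{a_j}-t_{v_i}$ in the second. The weight of the splitting is the product of these weights.
\end{defn}

\begin{cor}[Equivariant shuffle rule]\label{cor:shuffle}
Let $\mathbf c,\mathbf d,\mathbf e$ be nonzero padded compositions of length $n$. The coefficient of $\fund{\mathbf e}$ in $\fund{\mathbf c}\,\fund{\mathbf d}$ is the total weight of the $\mathbf e$-splittings of all shuffles of $v(\mathbf c)$ with a primed copy of $v(\mathbf d)$.
\end{cor}
\begin{proof}
We apply Theorem~\ref{main:C} at $\beta=0$, so the subwords $\pi$ are those spelling a shuffle. Let $j_i$ be the position in $\pi$ of the underlined letter $\lambda(v_i)$.

Suppose $1\le i<k$ and $v_{i+1}<v_i$. Then $v_{i+1}$ is the left child of $v_i$, and the right child is a leaf. The condition on $\lambda$ is $\lambda(v_{i+1})<\lambda(v_i)<v_i+\half$. The block $B_{v_i}$ consists of $\ul{\lambda(v_i)}$, possibly a weighted copy of $\lambda(v_i)$, and then the letters strictly between $\lambda(v_i)$ and $\lambda(v_{i+1})$ of value less than $v_i$, in decreasing order. The weighted copy is never used, since the letters of a shuffle are distinct. This is the first case of the definition, except that a splitting also allows interior letters of value $v_i$. Those have weight zero. The case $v_{i+1}>v_i$ is symmetric.

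In the same way the crown gives the factor with $i=0$, since $r(v_1)=v_0$. Finally $B_{v_k}$ is a single underlined letter of value $n$, and every shuffle ends in a letter of value $n$.
\end{proof}

\begin{eg}
Let $n=4$ and $\mathbf c=\mathbf d=0002$, so that we shuffle $54$ with $5'4'$. For $\mathbf e=0012$ we have $v_0v_1v_2v_3=6354$. Underlining the positions $j_1,j_2,j_3$, the splittings are
\[
5\,\ul{4}\,\ul{5'}\,\ul{4'},\qquad 5'\,\ul{4'}\,\ul5\,\ul4,\qquad \ul5\,\ul{5'}\,4'\,\ul4,
\]
with weights $t_6-t_5$, $t_6-t_5$ and $t_5-t_4$. So the coefficient is $2t_6-t_5-t_4$. For $\mathbf e=0002$ we have $v_0v_1v_2=654$, and the splittings of nonzero weight are $5'\,\ul5\,4'\,\ul4$ and $5'\,5\,\ul{4'}\,\ul4$. They give $(t_6-t_5)(t_5-t_4)+(t_6-t_5)^2=(t_6-t_5)(t_6-t_4)$. Both values agree with \cite[Table 3]{BGNST}.
\end{eg}

\section{Evaluations at noncrossing partitions}\label{sec:eval}

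Let $H\in\Forest_n$ and $\sigma=\ForToNC(H)$. We define a weighted word $\omega_\sigma$ as a concatenation of monotone \emph{runs}. First, for each tree of $H$ with root $\rho$, list its nodes $c$ in decreasing order, with weights $t_{r(\rho)}\ominus t_c$. Then go through the nodes $v$ in the order of a Sylvester word.
\begin{itemize}
\item If $v$ has left type, list the nodes $c$ of its right subtree in increasing order, with weights $t_c\ominus t_v$.
\item If $v$ has right type, list the nodes $c$ of its left subtree in decreasing order, with weights $t_v\ominus t_c$.
\end{itemize}

The following is an analogue of the AJS--Billey formula \cite{AJS,Bil} in its $K$-theoretic form \cite{Wil}.

\begin{thm}\label{thm:eval}
For every forest $F$,
\[
\ev_\sigma\gp F=\sum_{\pi\in\cR(\omega_\sigma;\KSyl(F))}\beta^{|\pi|-|F|}\wt(\pi).
\]
In particular $\ev_\sigma\gp F$ is positive, and it vanishes if $F\notin\Forest_n$.
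\end{thm}
\begin{proof}
Decorate the nodes of left type by $\sR^+$ and those of right type by $\sR^-$. There is a single state. It has $\kappa(v)=l(v)-\half$ at nodes of left type and $\kappa(v)=r(v)-\half$ at nodes of right type, and its word is $\omega_\sigma$. By Theorem~\ref{thm:master} it suffices to show that the substitution $\Phi_{H,\sX}$ is $\ev_\sigma$.

We compute the value substituted for each $z_u$ from the top down. A root $\rho$ receives $t_{r(\rho)}$. A node $v$ of left type passes its value to $v_L$ and gives $t_v$ to $v_R$. A node $v$ of right type passes its value to $v_R$ and gives $t_v=t_{r(v_L)}$ to $v_L$. So the top vertex $u$ of each component in the definition of $\ForToNC$ receives $t_{r(u)}$.

Let $u=u_j,u_{j-1},\dots,u_1$ be the path of left edges from $u$ to a leaf. The component consists of this path and the paths of right edges descending from it, so its leaves are $b_i=r(u_i)$. The leaf $b_1$ receives $t_{r(u)}=t_{b_j}$. For $i>1$ the node $u_i$ has label $r(u_{i-1})=b_{i-1}$, so the leaf $b_i$ receives $t_{b_{i-1}}$. This is $\ev_\sigma$.

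The vanishing holds because all letters of $\omega_\sigma$ are less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
We use the case $\beta=0$ of the nonvanishing criterion and of the product formula, proved in \cite[\S8.3]{BGNST}.

Every term in Theorem~\ref{thm:eval} is a positive real number when $\beta>0$ and $0<t_1<t_2<\cdots$. So $\ev_\sigma\gp F\ne0$ if and only if $\omega_\sigma$ has a subword in $\KSyl(F)$. Likewise $\ev_\sigma\fp F\neq0$ if and only if it has a subword in $\Syl(F)$. These conditions are equivalent, since every $K$-Sylvester word contains a Sylvester word. This proves the nonvanishing criterion.

Now let $F=H$. We claim that if a node $c$ is a child of $v$, then exactly one occurrence of $c$ follows the last occurrence of $v$ in $\omega_\sigma$. Each run lists the nodes of a subtree. So every run containing $v$ contains $c$, and the only other run that can contain $c$ is the run of $v$, which comes after all occurrences of $v$.

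Suppose $v$ has left type. The last run containing $v$ is that of its nearest ancestor of right type or, if there is none, the initial run of its tree. This run is decreasing. If $c=v_L$, then $c$ follows $v$ there and is absent from the run of $v$. If $c=v_R$, then $c$ precedes $v$ there and occurs once in the run of $v$. If instead $v$ has right type, the last run containing it is the increasing run of its nearest ancestor of left type, and the argument is symmetric. This proves the claim.

A root node occurs only once in $\omega_\sigma$. Working down from the roots, the claim shows that $\cR(\omega_\sigma;\KSyl(H))$ has a single element, made of the last occurrence of each letter. So $\ev_\sigma\gp H$ is a product of elements $\alpha_{ij}$. At $\beta=0$ it equals $\prod_{(i,j)\in\Inv_{\NC}(\sigma)}(t_{\sigma(i)}-t_{\sigma(j)})$, and unique factorization identifies the factors.
\end{proof}

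Let $\mathcal K_n$ be the ring of functions $\phi\colon\NC_n\to\kk$ such that $t_{\sigma(i)}\ominus t_{\sigma(j)}$ divides $\phi(\sigma)-\phi(\sigma\,(i\,j))$ whenever $\sigma$ and $\sigma\,(i\,j)$ are both noncrossing. This is the $K$-theoretic version of the graph cohomology ring of the quasisymmetric flag variety \cite{QFl}.

\begin{cor}
The functions $\sigma\mapsto\ev_\sigma\gp F$ for $F\in\Forest_n$ form a $\kk$-basis of $\mathcal K_n$. Its structure constants are the $\widetilde c^{\,H}_{F,G}$ of Theorem~\ref{main:C} with $F,G,H\in\Forest_n$.
\end{cor}
\begin{proof}
Evaluations of a polynomial satisfy the divisibility conditions, and these functions are independent by the triangularity in Theorem~\ref{main:B}. Fix a linear extension of the Bruhat order, and let $\sigma=\ForToNC(F)$ be the first element at which a given $\phi\in\mathcal K_n$ is nonzero. For $(i,j)\in\Inv_{\NC}(\sigma)$ we have $\sigma\,(i\,j)<\sigma$, so $t_{\sigma(i)}\ominus t_{\sigma(j)}$ divides $\phi(\sigma)$. These elements are pairwise non-associate primes of the factorial ring $\kk$, so $\ev_\sigma\gp F$ divides $\phi(\sigma)$. Subtract the corresponding multiple of $\gp F$ and repeat. The last assertion holds because $\gp H$ vanishes on $\NC_n$ for $H\notin\Forest_n$.
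\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
Sylvester word of $H$ & Words $\omega(H,\lambda)$ for $\lambda\in\LBS_1(H)$\\
\hline
$1$ & $\ul1$\\
$21$ & $\ul2\,\ul1$\\
$12$ & $2_{23}\,\ul1\,\ul2$\\
$321$ & $\ul3\,\ul2\,\ul1$\\
$312$ & $3_{34}\,\ul2\,2_{23}\,\ul1\,\ul2$\quad and\quad $\ul3\,2_{23}\,\ul1\,\ul2$\\
$213$ & $3_{34}\,\ul2\,\ul1\,\ul3$\\
$132$ & $3_{34}\,2_{24}\,\ul1\,2_{12}\,\ul3\,\ul2$\quad and\quad $3_{34}\,\ul2\,\ul3\,\ul2$\\
$123$ & $3_{34}\,2_{24}\,\ul1\,\ul2\,\ul3$\\
\hline
\end{tabular}
\medskip
\caption{The words that give the coefficient of $\gp H$ in every double Grothendieck polynomial. A letter with subscript $ij$ has weight $\alpha_{ij}$.}
\label{table:words}
\end{table}

\begin{thebibliography}{99}

\bibitem{AJS}
H.~H. Andersen, J.~C. Jantzen, and W.~Soergel.
Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$.
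{\em Ast\'erisque}, 220, 1994.

\bibitem{AGM}
D.~Anderson, S.~Griffeth, and E.~Miller.
Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces.
{\em J. Eur. Math. Soc.}, 13(1):57--84, 2011.

\bibitem{AFNT}
J.-C. Aval, V.~F\'eray, J.-C. Novelli, and J.-Y. Thibon.
Quasi-symmetric functions as polynomial functions on Young diagrams, 2013, arXiv:1312.2727.

\bibitem{BLW}
H.~Bai, S.~X. Li, and D.~G.~L. Wang.
Monk and Pieri rules for forest polynomials, 2026, arXiv:2611.11321.

\bibitem{BGNST}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari.
Equivariant quasisymmetry and noncrossing partitions, 2025, arXiv:2504.15234.

\bibitem{QFl}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari.
The quasisymmetric flag variety: a toric complex on noncrossing partitions, 2025, arXiv:2508.12171.

\bibitem{Bil}
S.~C. Billey.
Kostant polynomials and the cohomology ring for $G/B$.
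{\em Duke Math. J.}, 96(1):205--224, 1999.

\bibitem{FK}
S.~Fomin and A.~N. Kirillov.
Grothendieck polynomials and the Yang--Baxter equation.
In {\em Proceedings of the 6th Conference on Formal Power Series and Algebraic Combinatorics}, DIMACS, 1994.

\bibitem{Gra01}
W.~Graham.
Positivity in equivariant Schubert calculus.
{\em Duke Math. J.}, 109(3):599--614, 2001.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger.
Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 295(11):629--633, 1982.

\bibitem{Lee}
H.~Lee.
A lattice path model for Schubert and forest polynomials: positivity and combinatorial interpretations, 2026, arXiv:2610.39077.

\bibitem{NST}
P.~Nadeau, H.~Spink, and V.~Tewari.
Grove polynomials and $K$-theoretic quasisymmetry, 2026, arXiv:2605.22750.

\bibitem{NT}
P.~Nadeau and V.~Tewari.
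Forest polynomials and the class of the permutahedral variety.
{\em Adv. Math.}, 453:Paper No. 109834, 2024.

\bibitem{Sam}
M.~J. Samuel.
A Littlewood--Richardson rule for forest polynomials, 2026, arXiv:2606.23876.

\bibitem{ST}
H.~Spink and V.~Tewari.
Long range divided differences, clusters, and Graham-positivity, 2026, arXiv:2609.10735.

\bibitem{Wil}
M.~Willems.
Cohomologie et $K$-th\'eorie \'equivariantes des vari\'et\'es de Bott--Samelson et des vari\'et\'es de drapeaux.
{\em Bull. Soc. Math. France}, 132(4):569--589, 2004.

\end{thebibliography}
\end{document}
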